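\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\UA}{UA}
\DeclareMathOperator{\Err}{Err}

\begin{document}
\title[On the shape of the seed]{On The Recovery Of The Shape Of The Seed\\ In Uniform Attachment Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random trees, seed tree, uniform attachment, edit distance.}

\begin{abstract}
We show that the shape of an arbitrary seed can be estimated from a single unlabelled uniform attachment tree, however long the tree has been growing. For seeds with $k$ vertices and maximum degree at most $\Delta$, the minimax error in edit distance is of order $k/(\log\log k+\Delta^{-1}\log k)$. Exact recovery is much harder: the total variation distance between the trees grown from two different seeds is always at least $e^{-O(k)}$, but it can be as small as $e^{-\Omega(\sqrt k)}$.
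\end{abstract}
\maketitle

\section{Introduction}

A network that has grown for a long time still carries traces of the network from which it started, and the aim of \emph{network archaeology} is to read them. Its basic model is the seeded uniform attachment tree $T\sim\UA(n,S)$. One starts from a tree $S$ with $k$ vertices, the \emph{seed}, and adds vertices one at a time, joining each to a uniformly chosen earlier vertex, until there are $n$ in all. The observer knows $k$ and sees only the unlabelled tree $T^\circ$.

Devroye and Reddad~\cite{DR} asked which aspects of the seed can be identified from this observation. Their results concern its position: they construct sets of vertices that meet or contain the seed. Such a set does not say what the seed looked like. On that question, Bubeck, Eldan, Mossel, and R\'acz~\cite{BEMR} proved that different seeds can be told apart with some positive advantage, which does not provide an estimator. The difficulty is that every seed vertex acquires new branches that resemble those grown from leaves of the seed. We show that the shape can nevertheless be recovered up to a vanishing fraction of its edges, and we find the optimal error.

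The \emph{edit distance} $d(G,G')$ is the least number of edge insertions and deletions that make $G$ isomorphic to $G'$, where isolated vertices may be added for free. (None are needed when the graphs have the same number of vertices.) Two trees with $k$ vertices are at distance less than $2k$, and the path and the star are at distance $2k-6$. Define
\[
\cR(n,k,\Delta)=\inf_{\hat S}\ \max_{S}\ \E_{T\sim\UA(n,S)}\, d\bigl(\hat S(T^\circ),S\bigr).
\]
The maximum is over seeds with $k$ vertices and maximum degree at most $\Delta$. The infimum is over estimators, possibly randomized, that return a tree with $k$ vertices.

Our main result is the following.

\begin{thm}\label{thm:main}
There are universal constants $c_1,c_2,k_0>0$ such that for all $k\ge k_0$, $3\le\Delta\le k-1$, and $n\ge 2k$,
\[
\frac{c_1k}{\log\log k+\Delta^{-1}\log k}\le \cR(n,k,\Delta)\le\frac{c_2k}{\log\log k+\Delta^{-1}\log k}.
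\]
The upper bound holds for all $n\ge k$.
\end{thm}

Thus the optimal error is of order $k/\log k$ for seeds of bounded degree, and of order $k/\log\log k$ when nothing is assumed about the seed. Every parameter that changes by $O(1)$ under an edit, such as the matching number or the number of vertices of a given degree, can therefore be estimated to within $o(k)$, uniformly in $S$ and $n$.

Let $\delta_n(S,S')$ be the total variation distance between $\UA(n,S)^\circ$ and $\UA(n,S')^\circ$. Deciding for the seed nearer to $\hat S$ and applying Markov's inequality gives the following.

\begin{cor}
For distinct seeds with $k\ge k_0$ vertices and all $n\ge k$,
\[
\delta_n(S,S')\ge 1-\frac{4c_2k}{d(S,S')\log\log k}.
\]
\end{cor}

We also study exact recovery. The next result makes the theorem of~\cite{BEMR} quantitative for seeds of equal size.

\begin{thm}\label{thm:far}
There is a universal constant $C$ such that $\delta_n(S,S')\ge e^{-Ck}$ for all non-isomorphic seeds with $k$ vertices and all $n\ge k$. Moreover, $e^{Ck}$ independent observations suffice to identify any such seed with probability at least $2/3$.
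\end{thm}

No polynomial bound is possible.

\begin{thm}\label{thm:near}
There is a universal constant $c>0$ such that for every large $k$ there are non-isomorphic seeds with $k$ vertices satisfying $\delta_n(S,S')\le e^{-c\sqrt k}$ for all $n\ge2k$. Identifying every seed with probability at least $2/3$ therefore requires at least $e^{c\sqrt k}/3$ independent observations.
\end{thm}

We do not close the gap between these two exponents. Our estimators are explicit, but we make no claim about their running time.

\subsection{Related work}

Confidence sets for the root were studied by Bubeck, Devroye, and Lugosi~\cite{BDL}. The order of the logarithm of their optimal size was found by Addario-Berry, Fontaine, Khanfir, Langevin, and T\^etu~\cite{AFKLT}, and Devroye, Lugosi, and Maitra~\cite{DLM} recently treated trees observed with extra edges. Lugosi and Pereira~\cite{LP} located seeds that are paths, stars, or uniform attachment trees, and general seeds were considered in~\cite{DR}.

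The influence of the shape of the seed was first studied by Bubeck, Mossel, and R\'acz~\cite{BMR} for preferential attachment. They asked about the estimation version of the problem, and about conditions under which the total variation distance tends to one. That distance was shown to stay positive by Curien, Duquesne, Kortchemski, and Manolescu~\cite{CDKM}, by~\cite{BEMR} for uniform attachment, and by Marchand and Manolescu~\cite{MM} for affine attachment. To our knowledge, no consistent estimator of the shape of a general seed was known.

We borrow several ideas. Sums over embedded trees appear in~\cite{CDKM,BEMR}, and~\cite{BEMR} weights them by component sizes. Our addition is a weight for which the contribution of later vertices cancels exactly. Approximate inversion of a noise operator with bounded coefficients is familiar from population recovery~\cite{MS}. Learning a graph in edit distance from the counts of small pieces goes back to Newman and Sohler~\cite{NS}, and Kusumoto and Yoshida~\cite{KY} handled high degrees in forests by treating such vertices separately. The construction for Theorem~\ref{thm:near} is a tree analogue of the Thue--Morse recursion used in sequence reconstruction~\cite{MMSSS}.

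\subsection{Content of the paper}

In Section~\ref{sec:undo} we construct a bounded statistic of a grown tree whose mean is nearly the indicator of a prescribed seed. Section~\ref{sec:one} proves Theorem~\ref{thm:main}. For the upper bound, we cut the seed into pieces of logarithmic size, which are counted collectively, and a few hubs, which are estimated one by one. Section~\ref{sec:exact} proves Theorems~\ref{thm:far} and~\ref{thm:near}. Four elementary lemmas are deferred to the appendix.

\subsection{Notation and background}

The letter $C$ and the constants implied by $O(\cdot)$ are universal, and $C$ may change from line to line. For a rooted tree $F$, we write $F_v$ for the subtree formed by $v$ and its descendants. A \emph{branch} at a vertex $u$ is a component left by removing $u$, rooted at the neighbour of $u$. A \emph{word} $\sigma$ is a nonempty finite sequence of isomorphism classes of rooted trees, its \emph{letters}, and $|\sigma|$ is their total number of vertices. By the Catalan bound, there are at most $4^j$ words with $|\sigma|\le j$. We write $\Gamma_r$ for a sum of $r$ independent standard exponential variables.

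We use the standard embedding in continuous time. Given a finite tree $t$, let every present or future vertex receive children at the times of a rate one Poisson process. Let $t(\theta)$ be the tree at time $\theta$, and $t^\infty$ the union of these trees. Vertices outside $t$ are \emph{late}. Deleting the edges of $t$ splits $t^\infty$ into independent and identically distributed \emph{families}, one for each vertex of $t$. The size of a family at time $\theta$ is geometric with mean $e^\theta$, and after division by $e^\theta$ it converges almost surely to a standard exponential variable.

The \emph{mass} of a set $Q$ of vertices is $\lim_{\theta\to\infty}e^{-\theta}|Q\cap t(\theta)|$. Almost surely, it exists for all components left by deleting finitely many edges. We regard $t^\infty$ as an unlabelled tree equipped with these masses. When $t$ is rooted, $m_v$ is the mass of $t_v^\infty$. It is distributed as $\Gamma_{|t_v|}$ if $v\in t$, and as $e^{-\theta}\Gamma_1$ if $v$ is born at time $\theta$.

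The sequence of trees visited by $S(\theta)$ is the uniform attachment process. It is independent of the jump times, whose law depends only on $k$. This has two consequences.
\begin{enumerate}
\item[(a)] Given $T^\circ$, we can sample the time at which size $n$ is reached and let the tree grow on. So an estimator may use $S^\infty$.
\item[(b)] On the event $|S(\theta)|\le n$, we can generate $T^\circ$ from $S(\theta)^\circ$.
\end{enumerate}

We also use the multivariate Mecke formula~\cite[Theorem~4.4]{LaP}. For a rate one Poisson process $\Pi$ and a function $\Xi$ that is nonnegative or absolutely integrable,
\[
\E\sum_{\theta_1,\dots,\theta_i\in\Pi\text{ distinct}}\Xi(\theta_1,\dots,\theta_i,\Pi)
=\int\E\,\Xi\bigl(\theta_1,\dots,\theta_i,\Pi\cup\{\theta_1,\dots,\theta_i\}\bigr)\,d\theta_1\cdots d\theta_i .
\]

\section{Undoing the growth}\label{sec:undo}

\subsection{A weight that cancels late vertices}

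For $0<z\le1/4$, let
\[
g_z(x)=\tfrac12\,(x/z)^2\,(x/z-2)\,e^{x-x/z},\qquad x\ge0 .
\]
The substitution $y=x/z$ gives
\begin{gather}
\E g_z(\Gamma_r)=z^r\,r^2(r+1)/2,\label{eq:gmean}\\
\int_0^\infty\E g_z(e^{-\theta}\Gamma_1)\,d\theta=\int_0^\infty g_z(x)\frac{e^{-x}}{x}\,dx=\frac12\int_0^\infty y(y-2)e^{-y}\,dy=0.\label{eq:gzero}
\end{gather}
These integrals converge absolutely, because
\begin{equation}\label{eq:gbound}
|g_z(x)|\le C\min\{x/z,(x/z)^2\}\,e^{x-3x/(4z)} .
\end{equation}

If $A$ is a finite subtree of $t^\infty$ and $v\in A$, let $\mu^A_v$ be the mass of the component of $v$ after the edges of $A$ are deleted. For rooted trees $F$ and $t$, define
\[
X_{F,z}(t^\infty)=\sum_{A}\ \prod_{v\in A}g_z(\mu_v^A),
\]
where $A$ runs over the subtrees of $t^\infty$ that contain the root and are isomorphic to $F$ as rooted trees. The definition does not require us to know which vertices are late. In expectation, however, they disappear.

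\begin{lem}\label{lem:cancel}
We have $\E X_{F,z}(t^\infty)=z^{|t|}w_F(t)$, where
\[
w_F(t)=\sum_{A\subseteq t}\ \prod_{v\in A}\frac{r_v^2(r_v+1)}2 .
\]
Here $A$ runs over the rooted copies of $F$ in $t$, and $r_v$ is the size of the component of $v$ in $t$ after the edges of $A$ are deleted.
\end{lem}

\begin{proof}
Up to division by the number of automorphisms of $F$, the statistic is a sum over root-preserving embeddings of $F$ in $t^\infty$. Fix the subtree $F_0$ of $F$ that is mapped into $t$, together with its embedding. Apply the Mecke formula to the remaining vertices, one generation at a time. Their sum becomes an integral over birth times $(\theta_v)_{v\in F\setminus F_0}$, subject to each vertex being born after its parent.

Deleting the embedded edges removes exactly the births that the formula inserts. The masses of the components are therefore independent. They are distributed as $\Gamma_{r_v}$ for $v\in F_0$, with $r_v$ computed from the copy of $F_0$, and as $e^{-\theta_v}\Gamma_1$ for the other vertices. With $\kappa(\theta)=\E g_z(e^{-\theta}\Gamma_1)$, the contribution is
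\[
\prod_{v\in F_0}\E g_z(\Gamma_{r_v})\ \int\prod_{v\in F\setminus F_0}\kappa(\theta_v)\,d\theta_v .
\]
Suppose that $i=|F\setminus F_0|\ge1$. Up to a null set, the domain of integration is a disjoint union of regions, each specified by a total order of the $i$ times. The integrand is symmetric, so each region contributes $(\int_0^\infty\kappa)^i/i!$. This is zero by~\eqref{eq:gzero}. Only $F_0=F$ remains, and \eqref{eq:gmean} gives the result since $\sum_v r_v=|t|$.
\end{proof}

\subsection{Testing for a given word}

For a word $\tau=(t_1,\dots,t_i)$, let $\tau^\infty=(t_1^\infty,\dots,t_i^\infty)$, where the letters grow independently.

\begin{prop}\label{prop:test}
There is a universal constant $C_1\ge1$ with the following property. For every word $\sigma$ and integer $R\ge|\sigma|$, there is a function $f_{\sigma,R}$ such that, for every word $\tau$ with as many letters as $\sigma$,
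\[
\bigl|\E f_{\sigma,R}(\tau^\infty)-\one\{\tau=\sigma\}\bigr|\le2^{|\sigma|-R}
\qquad\text{and}\qquad
|f_{\sigma,R}(\tau^\infty)|\le C_1^R\,m^2e^{-m},
\]
where $m$ is the total mass of $\tau^\infty$.
\end{prop}

\begin{proof}
Write $\sigma=(F_1,\dots,F_i)$ and $j=|\sigma|$, and let $X_z=\prod_lX_{F_l,z}(t_l^\infty)$. By Lemma~\ref{lem:cancel}, $\E X_z=z^{|\tau|}w$ with $w=\prod_lw_{F_l}(t_l)$. We have $w=0$ if $|\tau|<j$, and $w=\one\{\tau=\sigma\}$ if $|\tau|=j$. Since $r^2(r+1)/2\le6^{r-1}$, we always have
\[
0\le w\le 2^{|\tau|}6^{|\tau|-j}=2^j12^{|\tau|-j}.
\]

We next bound $X_z$. By Lemma~\ref{lem:count} and the multinomial theorem, the sum of the products of the $j$ component masses, over all choices of the copies of $F_1,\dots,F_i$, is at most $(2m)^j/j!$. Put $y=m/z$. Use the quadratic bound in~\eqref{eq:gbound} at one vertex and the linear bound at the others. Since $y^{j-1}/(j-1)!\le4^{j-1}e^{y/4}$ and $y\ge4m$,
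\begin{equation}\label{eq:Xbound}
|X_z|\le C^j\,y\,\frac{(2y)^j}{j!}\,e^{m-3y/4}\le (8C)^jz^{-2}m^2e^{-m}.
\end{equation}

It remains to extrapolate $z^{-j}X_z$ to $z=0$. Take the nodes $z_l=(R+l)/(600R)$ for $0\le l\le R$, and the Lagrange weights $\lambda_l=\prod_{l'\ne l}z_{l'}/(z_{l'}-z_l)$. Then $\sum_l\lambda_lz_l^a=\one\{a=0\}$ for $0\le a\le R$, and
\[
\sum_l|\lambda_l|\le\sum_l\frac{(2R)^R}{l!\,(R-l)!}\le(4e)^R\le11^R .
\]
Let $f_{\sigma,R}=\sum_l\lambda_lz_l^{-j}X_{z_l}$. The pointwise bound follows from~\eqref{eq:Xbound}, as $z_l\ge1/600$. The mean is exactly $\one\{\tau=\sigma\}$ unless $a=|\tau|-j>R$. In that case its absolute value is at most $2^j12^a11^R300^{-a}\le2^{j-R}$.
\end{proof}

\section{Finding the shape from one tree}\label{sec:one}

In Sections~\ref{sec:cut}--\ref{sec:upper}, $k$ is large, and
\[
b=\lfloor c\log k\rfloor,\qquad M=C_2b,\qquad J=2M+3b,\qquad L\in\{0,\lfloor c\log b\rfloor\}.
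\]
The integer $C_2$ is chosen large in terms of $C_1$. Then $c>0$ is chosen so small that
\begin{equation}\label{eq:par}
(4C_1^5)^J\le k^{1/20}\qquad\text{and}\qquad(4C_1^5)^L\le b^{1/4}.
\end{equation}
The estimator draws a threshold $B$ uniformly from $[b,2b]$, independently of everything else. We root $S$ and $S^\infty$ at a centroid $\rho$ of $S$, that is, a vertex whose branches have at most $k/2$ vertices, and we write $s_v=|S_v|$. We treat $\rho$ as known until Section~\ref{sec:upper}.

\subsection{Cutting the seed}\label{sec:cut}

Call $v\in S$ \emph{big} if $s_v>B$, and \emph{small} otherwise. A vertex $v$ is a \emph{link} if it has a big child $v'$ with $s_v-s_{v'}\le B$. In that case $v'$ is its only big child, and the \emph{letter} of $v$ is the rooted tree $S_v\setminus S_{v'}$. The other big vertices are \emph{hubs}.

There are at most $3k/B$ hubs. Indeed, those with no big child have disjoint subtrees of size greater than $B$. Those with two or more big children are fewer than these. For the rest, the sets $S_v\setminus S_{v'}$ are disjoint and have size greater than $B$.

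A \emph{chain} is a maximal downward path of links. It spells a word, and it ends just above a hub, so there are at most $3k/B$ chains. Write $\sigma^-$ for $\sigma$ without its last letter. Let $\cW$ be the set of words whose letters have at most $B$ vertices and which satisfy $|\sigma^-|<b$. Such words have at most $b$ letters and size less than $3b$. We will estimate three sets of numbers:
\begin{itemize}
\item $N(F)$, the number of $v\in S$ with $S_v\cong F$;
\item $W(\sigma)$, the number of occurrences of $\sigma\in\cW$ along consecutive links of a chain;
\item $a_v(F)$, the number of children $u\in S$ of $v$ with $S_u\cong F$, if $v$ is a hub and $|F|\le L$. For all other $v\in S^\infty$ and $F$, set $a_v(F)=0$.
\end{itemize}

\begin{lem}\label{lem:chains}
By deleting $O(k/b)$ edges, the chains can be cut into pieces that spell words of $\cW$, in such a way that the number $\widetilde W(\sigma)$ of occurrences of $\sigma$ inside the pieces satisfies
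\[
\sum_{\sigma\in\cW}\Bigl|\widetilde W(\sigma)-\Bigl(1-\frac{|\sigma^-|}b\Bigr)W(\sigma)\Bigr|\le k^{0.9}.
\]
\end{lem}

\begin{proof}
First cut each chain into blocks of $\lceil k^{1/4}\rceil$ links, the last possibly shorter. This takes at most $k^{3/4}$ cuts and destroys at most $bk^{3/4}$ occurrences of each word of $\cW$.

For each block, draw an independent $U$ uniformly from $[0,b)$. Give each link a position $x$, equal to $U$ plus the total size of the letters above it in the block. Cut between consecutive links with different values of $\lfloor x/b\rfloor$. The pieces spell words of $\cW$, and the number of new cuts is at most $k/b$ plus the number of blocks.

An occurrence of $\sigma$ within a block survives with probability $1-|\sigma^-|/b$. By independence of the blocks, $\widetilde W(\sigma)$ has variance at most $k\lceil k^{1/4}\rceil$. The sum in the statement thus has expectation at most $4^{3b}(b+2)k^{3/4}\le k^{0.9}$, so some outcome works.
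\end{proof}

\begin{prop}\label{prop:build}
Suppose we are given $B$ and real estimates $\hat N(F)$, $\hat W(\sigma)$, $\hat a_v(F)$. Suppose that $\hat a_v(F)=0$ for $|F|>L$, and that only finitely many $\hat a_v(F)$ are nonzero. Put
\[
\Err=b\sum_{|F|\le B}|\hat N(F)-N(F)|+b\sum_{\sigma\in\cW}|\hat W(\sigma)-W(\sigma)|+L\sum_{v,F}|\hat a_v(F)-a_v(F)| .
\]
From these data one can construct a tree $\hat S$ with $k$ vertices such that
\[
d(\hat S,S)\le C\bigl(\Err+k/b+\min\{k/L,\Delta k/b\}\bigr),
\]
where $k/0=\infty$.
\end{prop}

\begin{proof}
Obtain a forest $G$ from $S$ by cutting the chains as in Lemma~\ref{lem:chains} and deleting every edge at a hub, except the edges to its children $u$ with $s_u\le L$. There are $O(k/b)$ edges between hubs and big vertices. The other edges deleted at hubs lead to disjoint subtrees of size greater than $L$, and each hub has at most $\Delta$ of them. Hence
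\[
d(S,G)\le Ck/b+\min\{k/L,3\Delta k/b\}.
\]

The forest $G$ has three kinds of components. First, each hub $v$ carries $a_v(F)$ branches of type $F$. Second, for each $\sigma\in\cW$, there are $p(\sigma)$ copies of the tree obtained by joining the roots of consecutive letters of $\sigma$. By inclusion--exclusion,
\[
p(\sigma)=\widetilde W(\sigma)-\sum_x\widetilde W(x\sigma)-\sum_y\widetilde W(\sigma y)+\sum_{x,y}\widetilde W(x\sigma y),
\]
where $x,y$ are letters and $\widetilde W=0$ outside $\cW$. Third, for each $F$ with $|F|\le B$, there are $q(F)$ copies of $F$ that were rooted at small children of hubs. Let $\beta(F,F')$ be the number of branches of type $F$ at the root of $F'$. The parent of a small vertex is small, a link, or a hub, so
\[
q(F)=N(F)-\sum_{|F'|\le B}\bigl(N(F')+W(F')\bigr)\beta(F,F')-\sum_va_v(F),
\]
where $F'$ is read as a word with one letter in $W(F')$.

Substitute the estimates in these formulas, using $(1-|\sigma^-|/b)\hat W(\sigma)$ for $\widetilde W(\sigma)$. Round all multiplicities to the nearest nonnegative integer, which at most doubles their errors, and let $\hat G$ be the resulting forest. Adding or removing a branch or a component costs at most its size, and $\sum_F|F|\beta(F,F')\le B$. Therefore $d(\hat G,G)\le C(\Err+bk^{0.9})$. Finally, let $\hat S$ be a tree with $k$ vertices nearest to $\hat G$. Then $d(\hat S,S)\le2d(\hat G,S)$.
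\end{proof}

\subsection{Counting subtrees and words}

For $|F|\le J$, define
\[
\hat N(F)=\sum_{v\in S^\infty}f_{F,5J}(S_v^\infty)-k\kappa_F ,
\]
where $\kappa_F$ is the expected contribution of the late vertices of one family to the sum. This constant does not depend on $S$. The sum converges by Lemma~\ref{lem:late}.

Now let $\sigma\in\cW$ have $i$ letters. For a vertex $u\in S^\infty$ of depth at least $i$, let $v_1,\dots,v_{i+1}=u$ be the downward path of length $i$ ending at $u$, and put
\[
Y_u=f_{\sigma,15b}\bigl(S^\infty_{v_1}\setminus S^\infty_{v_2},\dots,S^\infty_{v_i}\setminus S^\infty_{v_{i+1}}\bigr)\,\one\{m_u>M\}.
\]
If $u\in S$, we say that the path spells $\sigma_u=(S_{v_1}\setminus S_{v_2},\dots,S_{v_i}\setminus S_{v_{i+1}})$. Note that
\[
W(\sigma)=\sum_{u\in S}\one\{\sigma_u=\sigma\}\one\{s_u>B\}.
\]
The factor $\one\{m_u>M\}$ suppresses late vertices. Its price is that $\one\{s_u>B\}$ is replaced by $\omega(s_u)$, where $\omega(r)=\Pp\{\Gamma_r>M\}$. We correct for this with subtree counts. Let $\alpha(\sigma,F)$ be the sum of $\one\{|F_u|>B\}-\omega(|F_u|)$ over those $u\in F$ for which $|F_u|\le2M$ and the path from the root of $F$ to $u$ spells $\sigma$. Then $\sum_\sigma|\alpha(\sigma,F)|\le|F|$. Define
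\[
\hat W(\sigma)=\sum_{u\in S^\infty}Y_u+\sum_{|F|\le J}\alpha(\sigma,F)\hat N(F).
\]

\begin{prop}\label{prop:counts}
For every value of $B$,
\[
\sum_{|F|\le J}\E|\hat N(F)-N(F)|+\sum_{\sigma\in\cW}\E|\hat W(\sigma)-W(\sigma)|=O(k2^{-b}+k^{0.6}).
\]
\end{prop}

\begin{proof}
We first bound the fluctuations of $\sum_{v\in S}f_{F,5J}(S_v^\infty)$ and $\sum_{u\in S}Y_u$. Let $h=\lceil\log^2k\rceil$. In the first sum, discard the terms with $s_v>h$. In the second, discard the terms with $|\sigma_u|>h$, and replace $\one\{m_u>M\}$ by $1$ when $s_u>h$. Since
\begin{equation}\label{eq:tails}
\E\bigl(\Gamma_r^2e^{-\Gamma_r}\bigr)=r(r+1)2^{-r-2}\qquad\text{and}\qquad1-\omega(r)\le e^M2^{-r},
\end{equation}
the total change has expected absolute value $o(1)$.

Each remaining term is determined by the families of a connected set of at most $2h$ seed vertices. A given seed vertex lies in $O(h^2)$ of these sets. Indeed, there are at most $2h$ choices for the top vertex of the set. In the second sum, given this top vertex $v_1$, there are at most $h+1$ choices for $u$, since all other candidates belong to $S_{v_1}\setminus S_u$. Thus each term is independent of all but $O(h^3)$ others, and both modified sums have variance $O(kh^3C_1^{10J})$.

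The late vertices contribute to $\hat N(F)$, after centering, a sum of $k$ independent variables of mean zero. Each has variance $O(C_1^{10J})$ by Lemma~\ref{lem:late}. Each seed vertex contributes a bias of at most $2^{-4J}$. Hence, by~\eqref{eq:par},
\begin{equation}\label{eq:Nerr}
\sum_{|F|\le J}\E|\hat N(F)-N(F)|\le k4^{-J}+Ch^{3/2}k^{0.55}.
\end{equation}

For $u\in S$, the two factors of $Y_u$ are independent, so $\E Y_u$ is within $2^{-12b}$ of $\omega(s_u)\one\{\sigma_u=\sigma\}$. By the definition of $\alpha$ and by~\eqref{eq:tails},
\[
\Bigl|W(\sigma)-\sum_{u\in S}\omega(s_u)\one\{\sigma_u=\sigma\}-\sum_{|F|\le J}\alpha(\sigma,F)N(F)\Bigr|\le\sum_{u:\,s_u>2M}\bigl(1-\omega(s_u)\bigr)\le k(e/4)^M.
\]
By Lemma~\ref{lem:late}, the sum of $|Y_u|$ over late $u$ has expectation at most $C_1^{15b}ke^{-M}$. Summed over $\cW$, these three errors are at most
\[
4^{3b}k\bigl(2^{-12b}+(e/4)^M+C_1^{15b}e^{-M}\bigr)=O(k2^{-b}),
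\]
provided $C_2$ is large. The fluctuations of $\sum_{u\in S}Y_u$ add $O(h^{3/2}k^{0.55})$. Replacing $N$ by $\hat N$ adds at most $J$ times the bound in~\eqref{eq:Nerr}.
\end{proof}

\subsection{Estimating the hubs}

Call $v\in S^\infty$ an \emph{apparent hub} if $m_v>B$ and $v$ has no child $u$ with $m_u>B$ and $m_v-m_u\le B$. Only finitely many vertices have $m_v>B$, by Lemma~\ref{lem:late}. The argument that counted the hubs shows that there are at most $3m_\rho/B$ apparent hubs. For $|F|\le L$, define
\[
Z_v(F)=\sum_{u\text{ child of }v}f_{F,5L}(S_u^\infty),\qquad
\hat a_v(F)=Z_v(F)\,\one\{v\text{ is an apparent hub}\}.
\]
With $K=C_1^{5L}$, the term of $Z_v(F)$ indexed by $u$ is at most $K\min\{1,m_u\}$ in absolute value.

\begin{prop}\label{prop:hubs}
If $L=\lfloor c\log b\rfloor$, then $\E\sum_{v,F}|\hat a_v(F)-a_v(F)|=O(k4^{-L})$.
\end{prop}

\begin{proof}
Fix $F$. For $v\in S$, let $n_v$ be the number of children $u\in S$ of $v$ with $S_u\cong F$. The terms of $Z_v(F)$ from children in $S$ are independent, and each has bias at most $2^{-4L}$. The terms from late children sum, in absolute value, to at most $K$ times the mass of the family of $v$. So there is a random variable $Q_v$ with
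\[
|Z_v(F)-n_v|\le2^{-4L}\deg_S(v)+Q_v,\qquad \E Q_v^2\le CK^2\deg_S(v).
\]
The expected number of apparent hubs is at most $3k/b$. By the Cauchy--Schwarz inequality,
\[
\E\sum_{v\in S}Q_v\one\{v\text{ is an apparent hub}\}\le\sqrt{3k/b}\,\sqrt{2CK^2k}=O(Kk/\sqrt b).
\]
There is a further error of at most $n_v$ when $v$ is a hub or an apparent hub but not both. By Lemma~\ref{lem:status}, these errors have total expectation $O(k/\sqrt b)$. Finally, a late vertex has $|\hat a_v(F)|\le Km_v\one\{m_v>b\}\le Km_v^2/b$. By Lemma~\ref{lem:late}, late vertices contribute $O(Kk/b)$.

Summing over at most $4^L$ trees $F$ gives $O(k4^{-L}+4^LKk/\sqrt b)$. This is $O(k4^{-L})$ by~\eqref{eq:par}.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The estimator generates $S^\infty$ from $T^\circ$ and roots it at a centroid $o$ of $T$. It computes $\hat N$, $\hat W$, and $\hat a$ with this root, and applies Proposition~\ref{prop:build}.

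By Lemma~\ref{lem:centroid}, with probability $1-O(k^{-1/3})$, we have $o\in S$ and the path $P$ from $\rho$ to $o$ has $O(k^{2/3})$ vertices. The opposite event contributes $O(k^{2/3})$ to the risk. We now compare the estimates for the two roots. If $v\notin P$, then $S_v^\infty$ is the same for both, so only the terms indexed by $v\in P$ can change.
\begin{itemize}
\item In $\hat N(F)$, each term is bounded by $C_1^{5J}$.
\item In $\sum_uY_u$, group the terms by the top vertex $v_1$. If a group has $r$ vertices $u$ with $m_u>M$, then the argument of $f_{\sigma,15b}$ in each of their terms has mass at least $(r-1)M$. So each group sums to $O(C_1^{15b})$.
\item The two values of $Z_v(F)$ differ in at most two terms, and hence by at most $2K$. If $v$ fails to be an apparent hub for one of the roots, then $|Z_v(F)|\le K(B+1)$ for that root. So $\hat a_v(F)$ changes by at most $K(B+3)$.
\end{itemize}
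By~\eqref{eq:par}, the change of root alters $\Err$ by $O(k^{0.8})$.

With the root $\rho$, Propositions~\ref{prop:counts} and~\ref{prop:hubs} give $\E\Err=O(k/b+kL4^{-L})$. (When $L=0$ there is nothing to estimate at the hubs.) By Proposition~\ref{prop:build}, the choice $L=0$ has risk $O(\Delta k/\log k)$, and the choice $L=\lfloor c\log b\rfloor$ has risk $O(k/\log\log k)$. We use the better of the two.
\end{proof}

\subsection{A lower bound}

We encode bits in the seed. Growth erases a constant fraction of them, while an accurate estimate of the shape would reveal almost all of them.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $D=\min\{\Delta-2,\lceil\log k\rceil\}$, and let $r$ be the least even integer with
\[
r\ge200(\log k)/D+2\log_2D .
\]
Then $r=O(\log\log k+\Delta^{-1}\log k)$. For $w\in\{0,1\}^r$, the \emph{gadget} of $w$ is a path $x_1,\dots,x_{2r+2}$, rooted at $x_1$, with an extra leaf at $x_{2l-1+w_l}$ for each $1\le l\le r$. Different strings give non-isomorphic gadgets, all with $3r+2$ vertices. The first $r/2$ bits form the \emph{address} of the gadget. Fix $D$ distinct addresses.

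Let $H=\lfloor k/(1+D(3r+2))\rfloor$, so that $HD\ge k/(8r)$ for large $k$. Take a path $y_1,\dots,y_H$, and attach to each $y_i$ one gadget with each of the $D$ addresses. Complete the seed to $k$ vertices by attaching a path to $y_H$. Its maximum degree is at most $\Delta$. Choose the $HDr/2$ bits outside the addresses independently and uniformly.

Grow the seed until time $\theta_0=\log(3/2)$. Consider a random bit $w_l$ of a gadget. Call it \emph{erased} if, at time $\theta_0$, the families of its leaf and of the parent of that leaf have size one, and the family of the other vertex in $\{x_{2l-1},x_{2l}\}$ has size two. These events are independent, and each has probability $(2/3)^2(2/9)=8/81$, whatever the bits are. After an erasure, $x_{2l-1}$ and $x_{2l}$ each carry a single leaf, so the result does not depend on $w_l$.

Reveal $S(\theta_0)$, with the names of all seed vertices except the extra leaves. Reveal also which bits are erased and the values of the others. Given this information, the erased bits are independent and uniform. With probability $1-o(1)$, at least $HDr/22$ bits are erased and $|S(\theta_0)|\le2k\le n$. On this event, $T^\circ$ and hence $\hat S$ can be generated from the revealed information. We condition on all of it, including $\hat S$.

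Every tuple $(u_1,\dots,u_H)$ of vertices of $\hat S$ defines a guess for the bits. To guess the gadget at $y_i$ with a given address, choose by a fixed rule a branch of $\hat S$ at $u_i$ that is a gadget with this address, and guess zeros if there is none. By Hoeffding's inequality, a given tuple makes fewer than $HDr/88$ errors with probability at most $e^{-HDr/176}$. There are $k^H$ tuples and $Dr\ge200\log k$. So, with probability $1-o(1)$, every tuple makes at least $HDr/88$ errors.

On the other hand, identify the vertices of $\hat S$ and $S$ so that their edge sets differ in $d=d(\hat S,S)$ edges, and take $u_i=y_i$. At most $2d$ gadgets of $S$ contain an endpoint of such an edge. Any other gadget is also a branch of $\hat S$. It is guessed correctly unless $\hat S$ has a second gadget with the same address at the same $y_i$. Such a second gadget must contain an endpoint of a changed edge, since otherwise it would be a branch of $S$ as well. There are at most $2d$ of these, because branches of equal size less than $k/2$ are equal or disjoint.

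This tuple therefore guesses at most $4d$ gadgets wrongly, and makes at most $2dr$ errors. It follows that $d\ge HD/176\ge k/(1408r)$ with probability $1-o(1)$.
\end{proof}

\section{Finding the exact shape}\label{sec:exact}

\subsection{Telling any two seeds apart}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
We may assume that $k\ge4$. For an unrooted tree $F$ with $k$ vertices, let
\[
X_F=\sum_A\prod_{v\in A}g_{1/4}(\mu_v^A),
\]
where $A$ now runs over all subtrees of $S^\infty$ isomorphic to $F$. If $m$ is the total mass, then \eqref{eq:gbound} and Lemma~\ref{lem:count} give
\[
|X_F|\le C^k\cdot2k\,e^{-2m}(2m)^k/k!\le 2kC^k.
\]
The proof of Lemma~\ref{lem:cancel} applies to the subtrees $A$ that meet $S$. Their expected contribution is $4^{-k}\one\{S\cong F\}$. A subtree that misses $S$ lies in a single family, and its masses $\mu_v^A$ are determined by the $k$ families, regardless of how they are joined. Hence
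\[
\E X_F=4^{-k}\one\{S\cong F\}+\gamma_F,
\]
where $\gamma_F$ does not depend on $S$.

Since $X_F$ can be generated from $T^\circ$, the choice $F=S$ gives $\delta_n(S,S')\ge4^{-k}/(4kC^k)$. For the last assertion, average each $X_F$ over $e^{O(k)}$ observations. Then apply Chebyshev's inequality and a union bound over the at most $4^k$ trees $F$.
\end{proof}

\subsection{Nearly indistinguishable seeds}

Write $[t_1,\dots,t_i]$ for the rooted tree with branches $t_1,\dots,t_i$ at its root. We find an operation on pairs of trees that roughly quadruples their size and squares their distance.

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $P_t$ be the law of the rooted unlabelled tree $t(\theta_0)$, where $\theta_0=\log(3/2)$. Let $\|\cdot\|$ be the $\ell^1$ norm.

We first need a pair at small constant distance. Let $t$ and $t'$ be the two rooted trees with three vertices. Both can grow into the same tree with four vertices, so
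\[
P_t=pQ+(1-p)Q_1,\qquad P_{t'}=pQ+(1-p)Q_2
\]
for some $0<p<1$ and probability measures $Q,Q_1,Q_2$. Let $A_0$ have $a+1$ branches $t$ and $a$ branches $t'$ at its root, and let $B_0$ have these numbers reversed. Both grown trees are obtained by the same randomization from the numbers of branches drawn from $Q_1$ and from $Q_2$. These numbers are independent binomials with $a$ or $a+1$ trials. Thus $\|P_{A_0}-P_{B_0}\|\to0$ as $a\to\infty$. Fix $a$ so that this norm is at most $1/4$.

Define recursively
\[
A_{j+1}=\bigl[[A_j,A_j],[B_j,B_j]\bigr],\qquad B_{j+1}=\bigl[[A_j,B_j],[A_j,B_j]\bigr].
\]
By induction, $A_j$ and $B_j$ are non-isomorphic, and both have $4^j(|A_0|+1)-1$ vertices.

For laws $x,y$ on rooted trees, let $xy$ be the law obtained by attaching independent samples from $x$ and $y$ to the root of an independent family of age $\theta_0$. This extends to a commutative bilinear product on signed measures, with $\|xy\|\le\|x\|\|y\|$ and $P_{[t_1,t_2]}=P_{t_1}P_{t_2}$. (It is not associative.) Write $P_{A_j}=x+y$ and $P_{B_j}=x-y$. Then $\|x\|=1$, and $\varepsilon_j=\|y\|$ is the total variation distance between the two laws. Expanding,
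\begin{align*}
P_{A_{j+1}}-P_{B_{j+1}}&=(xx+2xy+yy)(xx-2xy+yy)-(xx-yy)(xx-yy)\\
&=4(xx)(yy)-4(xy)(xy).
\end{align*}
Hence $\varepsilon_{j+1}\le4\varepsilon_j^2$. As $\varepsilon_0\le1/8$, we get $4\varepsilon_j\le2^{-2^j}$.

Given $k$, take the largest $j$ with $2|A_j|+1\le k$, so that $2^j$ is of order $\sqrt k$. Form $S$ by joining a new vertex to the root of $A_j$ and to $k-1-|A_j|$ leaves. Form $S'$ from $B_j$ in the same way. The new vertex is the unique vertex of maximum degree, so $S$ and $S'$ are not isomorphic.

At time $\theta_0$, the laws of the two grown trees are at distance at most $\varepsilon_j$. The event that the size is at most $n$ has the same probability for both seeds. This probability is at least $1/4$ by Markov's inequality, since the expected size is $3k/2$. Conditioning on this event and continuing the growth gives $\delta_n(S,S')\le4\varepsilon_j\le2^{-2^j}$. The claim about independent observations follows because total variation distance is subadditive under products.
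\end{proof}

\section{Open problems}

\begin{enumerate}
\item[\textit{1.}] \textit{The exponent for exact recovery.} For $n\ge2k$, the largest value of $\log(1/\delta_n(S,S'))$ over distinct seeds with $k$ vertices lies between $c\sqrt k$ and $Ck$. What is its order?

\item[\textit{2.}] \textit{Testing versus estimation.} How large can $d(S,S')$ be when $\delta_{2k}(S,S')\le1/2$? Our bound $O(k/\log\log k)$ need not be tight for this question.

\item[\textit{3.}] \textit{Typical seeds.} How many independent observations are needed to identify a uniformly random seed exactly?

\item[\textit{4.}] \textit{Preferential attachment.} Is there an analogue of Lemma~\ref{lem:cancel} for preferential attachment, and does Theorem~\ref{thm:main} hold there with the same rate?
\end{enumerate}

\appendix
\section{Supporting lemmas}

\begin{lem}\label{lem:count}
Let $t$ be a rooted tree and $m$ the mass of $t^\infty$. The sum of $\prod_{v\in A}\mu_v^A$ over the subtrees $A$ with $j$ vertices that contain the root is at most $(2m)^j/j!$. For $j\ge3$, the sum over all subtrees with $j$ vertices is at most $2j(2m)^j/j!$.
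\end{lem}

\begin{proof}
The case $j=1$ is trivial, so let $j\ge2$. Consider the same sum in the finite tree $t(\theta)$, with sizes in place of masses. It counts the pairs $(A,P)$, where $P$ is a set with one vertex in each of the $j$ components left by deleting the edges of $A$.

Fix $P$. The vertices that have a child in $A$ are exactly those whose subtree contains at least two points of $P$. If a point of $P$ belongs to the component of a childless vertex of $A$, then that vertex is the first on the path from the root to the point whose subtree contains no other point. So $A$ is determined by a subset of $P$, and there are at most $2^j\binom{|t(\theta)|}{j}$ pairs.

In the unrooted case, $A$ has a vertex with two neighbours in $A$. This vertex belongs to $P$ or is a branch point of the subtree spanned by $P$. This leaves at most $2j$ choices for it, and we may take it as the root. In both cases, multiply by $e^{-j\theta}$ and apply Fatou's lemma.
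\end{proof}

\begin{lem}\label{lem:late}
The sum of $m_v^2$ over the late vertices of one family has a finite second moment. The expected number of these vertices with $m_v>x$ is $e^{-x}/x$.
\end{lem}

\begin{proof}
The birth time of the $i$-th late vertex $v$ is a sum of independent exponentials with rates $1,\dots,i$. Hence $\E m_v^4=24\prod_{l=1}^il/(l+4)=O(i^{-4})$, and Minkowski's inequality gives the first claim. Births in the family occur at expected rate $e^\theta$, so the second quantity is $\int_0^\infty e^\theta\exp(-xe^\theta)\,d\theta=e^{-x}/x$.
\end{proof}

\begin{lem}\label{lem:status}
For each $v\in S$, the probability that $v$ is a hub or an apparent hub, but not both, is $O(b^{-1/2})$.
\end{lem}

\begin{proof}
Write $s=s_v$. Let $s'$ be the largest $s_u$ among the children of $v$ in $S$, or zero if there are none, and let $s''=s-s'$. Then $v$ is a hub exactly when $s>B$ and either $s'\le B$ or $s''>B$. Apparent hubs have the same description in terms of the corresponding masses $m,m',m''$, where $m'$ is the maximum over all children. For variables $x,y$ independent of $B$, the probability that $B$ separates $x$ from $y$ is at most $\E|x-y|/b$.

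Suppose first that $s\le10b$. Then $\E(m-s)^2=s$. Also, $(m'-s')^2$ is at most the squared mass of the family of $v$ plus the sum of $(m_u-s_u)^2$ over the children of $v$ in $S$. So $\E(m'-s')^2\le s+1$. All three comparisons with $B$ therefore agree with probability $1-O(b^{-1/2})$.

Suppose next that $s>10b$ and $s''\le4b$, and let $u$ be the child with $s_u=s'$. By Chebyshev's inequality, $m_u>5b>m-m_u$ with probability $1-O(1/b)$. On this event $s,s',m,m'$ all exceed $B$, and $m''=m-m_u$. It remains to note that $\E|m-m_u-s''|\le2\sqrt b$.

Suppose finally that $s>10b$ and $s''>4b$, so that $v$ is a hub. Divide $v$ and the subtrees of its children in $S$ into two groups, each with at least $3b$ seed vertices. To do so, take the largest subtree as one group if $s'\ge3b$, and otherwise collect subtrees until their total size first reaches $3b$. With probability $1-O(1/b)$, the families of each group have total mass greater than $2b$. The subtree of any child of $v$ avoids the families of one group, so $m''>2b$ and $v$ is an apparent hub.
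\end{proof}

\begin{lem}\label{lem:centroid}
Let $\rho$ be a centroid of $S$ and $o$ a centroid of $T\sim\UA(n,S)$. With probability $1-O(k^{-1/3})$, uniformly in $S$ and $n$, the vertex $o$ belongs to $S$ and is at distance less than $h=\lceil k^{2/3}\rceil$ from $\rho$.
\end{lem}

\begin{proof}
The fraction of $T$ that belongs to $r$ given families is a P\'olya urn martingale with mean $r/k$. Its variance is at most that of its $\mathrm{Beta}(r,k-r)$ limit, and so at most $r/k^2$.

If $o\notin S$, then some family contains at least half of $T$. By Chebyshev's inequality, this has probability $O(1/k)$. If $o\in S$ is at distance at least $h$ from $\rho$, then for some $v\in S$ of depth $h$, the families of $S_v$ contain at least half of $T$. The subtrees $S_v$ at depth $h$ are disjoint, and they satisfy $s_v\le k/2-(h-1)$. By Chebyshev's inequality again, this has probability at most $\sum_vs_v/(h-1)^2=O(k^{-1/3})$.
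\end{proof}

\end{document}
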